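# Gluing slc threefolds in positive characteristic by invariant sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Posva's gluing theorem for stable slc threefolds over a perfect field of characteristic $p>5$, and extend it to $p=5$. A single run of the Minimal Model Program reduces the gluing data to two involutions of a smooth curve. From these we construct invariant pluricanonical sections, which give both the glued threefold and its log canonical line bundle. The proof uses no sources, springs, $\mathbb P^1$-links or general quotient theorems.

## 1. Introduction

The varieties on the boundary of the moduli space of canonically polarized varieties have semi-log canonical (slc) singularities, and are often not normal. Away from characteristic $2$, such a variety is recovered from its normalization together with an involution of the normalized conductor. The gluing problem asks which involutions occur. In characteristic $0$, Kollár showed that for lc pairs with ample log canonical divisor the only condition is that the different be preserved [Kol13, 5.13]. Posva obtained the same answer for threefolds in characteristic $p>5$ [Pos24, Theorem 3]. This article gives a simpler proof of Posva's theorem.

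### 1.1. Gluing for threefolds

**Theorem 1** (Theorem 4.5). *Let $k$ be a perfect field of characteristic $p\geq 5$. Passing to the normalization defines a bijection*

$$
\begin{pmatrix}
\text{proper slc threefold pairs}\\
(X,\Delta)\text{ over }k\\
\text{with }K_X+\Delta\text{ ample}
\end{pmatrix}
\overset{1:1}{\longrightarrow}
\begin{pmatrix}
\text{proper lc threefold pairs }(\bar X,\bar D+\bar\Delta)\text{ over }k\\
\text{with }K_{\bar X}+\bar D+\bar\Delta\text{ ample, together with}\\
\text{a generically fixed point free}\\
\text{involution }\tau\text{ of }(\bar D^n,\operatorname{Diff}_{\bar D^n}\bar\Delta)
\end{pmatrix}.
$$

The proof in [Pos24] follows Kollár's. It starts from a dlt blow-up, proves that its strata are normal, and connects its minimal lc centers by $\mathbb P^1$-links. This leads to sources and springs of lc centers and to their Galois theory. These are used to prove the finiteness of two equivalence relations, one on $\bar X$ and one on the total space of a line bundle. The existence of quotients and the theory of Seifert bundles then complete the argument.

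We replace these steps by one statement. Call a section of a multiple of $K_{\bar X}+\bar D+\bar\Delta$ *invariant* if its residue on $\bar D^n$ is fixed by $\tau$.

**Theorem 2** (Theorem 4.3). *For $(\bar X,\bar D+\bar\Delta,\tau)$ as in Theorem 1, the invariant sections of positive degree have no common zero.*

The glued threefold is then the $\operatorname{Proj}$ of the ring of invariant sections.

### 1.2. The method

On $\bar D^n$ one makes $\tau$-invariant sections by taking norms. In characteristic $p$, a power of such a section comes from $\bar X$ as soon as its values agree along each fiber of $\bar D^n\to\bar D$. So we need to understand these fibers. Two branches of $\bar D$ that meet along a curve can be compared by taking residues. The difficulty is that branches may meet at an isolated point.

We remove this difficulty by running an MMP with $\bar D$ *left out of the boundary*. On the resulting crepant model, the strict transform of $\bar D$ is $\mathbb Q$-Cartier and contains every fiber that it meets. By Grothendieck's connectedness theorem, its branches are then linked along curves. It follows that all identifications made by $\bar D^n\to \bar D$ are generated by an involution $\sigma$ of a smooth curve (Proposition 3.5). It remains to take one norm on a curve and one on $\bar D^n$.

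Resolution of singularities and this one MMP are the only results on threefolds that we use. They are also what is needed to construct the dlt blow-up with which [Pos24] begins.

### 1.3. Relation to earlier work

Constructing compatible pluricanonical sections from low-dimensional strata by taking norms is the method of Abramovich–Fong–Kollár–McKernan [Fli92, §12] and Fujino [Fuj00] for slc abundance. It was used in positive characteristic by Tanaka [Tan16] for surfaces, and by Qin [Qin26] for threefolds when $p>42$. In those works the slc variety is given in advance. Descent of sections by Frobenius powers is taken from Keel [Kee99].

Making a divisor relatively anti-nef, so that it contains whole fibers, is a known device in connectedness theorems and in the construction of lc modifications; see [NT20] and [FH21]. The case analysis in Lemma 4.1 and the demi-normality check in Proposition 4.4 are standard, and parallel [Pos24, §5.1.3 and §3.4]. What appears to be new is Proposition 3.5 and its use in place of sources and $\mathbb P^1$-links. The case $p=5$ relies on the MMP of Hacon and Witaszek [HW22].

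We use no result of [Pos24]. We do not revisit its separate theorems on surfaces and on lc centers.

## 2. Preliminaries

### 2.1. Conventions and notations

The base field $k$ is perfect of characteristic $p>2$, and all morphisms are over $k$. A *variety* is a reduced, separated, equidimensional $k$-scheme of finite type. It may be reducible or disconnected. Boundaries are $\mathbb Q$-divisors with coefficients in $[0,1]$. For singularities of pairs we follow [Kol13].

When we write $(X,D+\Delta)$, the divisor $D$ is reduced and has no component in common with $\Delta$. The decomposition is part of the data, and $\Delta$ may have components of coefficient $1$. We write $D^n$ for the normalization of $D$. An involution is *generically fixed point free* if it is not the identity on any component.

**Fact 2.1** (Adjunction, [Kol13, §4.1]). *Let $X$ be normal and let $m(K_X+D+\Delta)$ be Cartier, with $\Delta$ not necessarily effective. The $m$-th power of the Poincaré residue at the generic points of $D$ extends to an isomorphism*
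$$\omega_X^{[m]}(mD+m\Delta)|_{D^n}\cong\omega_{D^n}^{[m]}(m\operatorname{Diff}_{D^n}\Delta).$$
*If $\Delta$ is effective, so is the different. If $(X,D+\Delta)$ is lc, so is $(D^n,\operatorname{Diff}_{D^n}\Delta)$.*

We always identify the two sides by this isomorphism. It is determined at the generic points of $D$. Hence it is compatible with isomorphisms of pairs, and with replacing $D$ by its strict transform on a crepant model.

### 2.2. Demi-normal varieties

A variety is *demi-normal* if it is $S_2$ and its codimension one points are regular or nodes. Let $A$ be the local ring of a variety at a codimension one point, with residue field $\kappa$ and normalization $\bar A$. Let $J$ be the Jacobson radical of $\bar A$. By [Kol13, 1.41.1],
$$A\text{ is a node}\iff J\subset A\ \text{ and }\ \dim_\kappa \bar A/J=2. \tag{2.1}$$

**Fact 2.2** ([Kol13, 5.2, 5.7, 5.8]). *Let $V$ be demi-normal, with normalization $\pi\colon\bar V\to V$ and conductor $\bar D\subset\bar V$. Let $\Delta$ be a boundary on $V$ with no component in $\pi(\bar D)$, and let $\bar\Delta$ be its strict transform.*

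1. *$\bar D$ is a reduced divisor, generically étale of degree $2$ over its image. This defines a generically fixed point free involution $\tau$ of $\bar D^n$.*
2. *Outside a subset of codimension $\geq 2$, the sheaf $\omega_V$ is invertible and $\pi^*\omega_V=\omega_{\bar V}(\bar D)$.*
3. *Suppose that $m\Delta$ is integral. A local section of $\pi_*\omega_{\bar V}^{[m]}(m\bar D+m\bar\Delta)$ lies in $\omega_V^{[m]}(m\Delta)$ if and only if its residue $\rho$ at the generic points of $\bar D$ satisfies $\tau^*\rho=(-1)^m\rho$.*

These are statements in codimension one, and they do not require $K_V+\Delta$ to be $\mathbb Q$-Cartier. The pair $(V,\Delta)$ is *slc* if $K_V+\Delta$ is $\mathbb Q$-Cartier and $(\bar V,\bar D+\bar\Delta)$ is lc.

### 2.3. Results on surfaces and threefolds

**Fact 2.3** (Lc surfaces, [Kol13, 2.31, 2.36]).

1. *On an excellent lc surface pair, a reduced curve whose components have coefficient $1$ in the boundary is regular or nodal at each point.*
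2. *Let $h\colon\tilde S\to S$ be a log resolution of an lc surface pair $(S,\Theta)$, and write $K_{\tilde S}+\tilde\Theta=h^*(K_S+\Theta)$. Then the non-empty fibers of $\tilde\Theta^{=1}\to S$ are connected.*

**Fact 2.4** (Resolution and MMP).

1. *Projective threefold pairs over $k$ have projective log resolutions* [CP08, CP09].
2. *Let $p\geq5$. Let $(W,\Gamma)$ be a $\mathbb Q$-factorial dlt threefold pair, projective and birational over a normal projective variety $X$. Then there is a $(K_W+\Gamma)$-MMP over $X$ that ends with a $\mathbb Q$-factorial log minimal model* [HW22, Theorem 1.2]. *For $p>5$ see also* [Wal18].

**Fact 2.5** (Negativity lemma, [KM98, 3.39]). *Let $f\colon Y\to X$ be a projective birational morphism of normal varieties. Let $P$ be a $\mathbb Q$-Cartier divisor such that $-P$ is $f$-nef and $f_*P\geq0$. Then $P\geq 0$, and every fiber of $f$ that meets $\operatorname{Supp}P$ is contained in it.*

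**Fact 2.6** (Grothendieck's connectedness theorem, [SGA2, XIII, 2.1]). *If $(A,\mathfrak m)$ is a complete Noetherian local domain of dimension $\geq3$ and $g\in\mathfrak m$, then $V(g)\setminus\{\mathfrak m\}$ is connected.*

### 2.4. Descent of sections

Assume that $k$ is algebraically closed. Let $L$ be a line bundle on a variety $X$. Given a morphism $g\colon V\to X$, we write $L_V=g^*L$, and $a_V=g^*a$ for a section $a$ of a power of $L$.

The value of $u\in H^0(V,L_V^r)$ at a closed point $v$ lies in the line $L^r|_{g(v)}$. We say that $u$ is *constant on fibers* if $u(v)=u(v')$ whenever $g(v)=g(v')$.

**Lemma 2.7.** *Let $V$ and $X$ be projective varieties, $L$ ample and $r>0$. If $u\in H^0(V,L^r_V)$ is constant on fibers, then $u^j=a_V$ for some $j>0$ and some $a\in H^0(X,L^{rj})$.*

*Proof.* Let $Z=g(V)$, with its reduced structure. View $u$ as a morphism from $V$ to the total space of $L^r|_Z$, and let $Z'$ be its reduced image. Then $u$ is the pullback of the tautological section $u'$ of $L^r_{Z'}$.

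The morphism $Z'\to Z$ is proper and affine, hence finite. By hypothesis it is bijective on closed points, so it is a universal homeomorphism. Therefore $(u')^{p^e}$ comes from $Z$ for some $e$ [Kee99, Lemma 1.4]. By Serre vanishing, a further power extends to $X$. ∎

## 3. Geometry of the boundary

In this section we describe the fibers of $D^n\to D$ for an lc threefold pair. The involution $\tau$ plays no role yet.

**Notation 3.1.** Let $(X,D+\Delta)$ be a projective lc threefold pair over $k$, with $p\geq5$. Put
$$S=D^n,\qquad \Theta=\operatorname{Diff}_S\Delta,\qquad L=\omega_X^{[m]}(mD+m\Delta),$$
where $m>0$ is even and $m(K_X+D+\Delta)$ is Cartier. Let $n\colon S\to X$ be the natural morphism. Then $(S,\Theta)$ is lc and $L_S=\omega_S^{[m]}(m\Theta)$.

In the rest of this section $k$ is algebraically closed.

### 3.1. A crepant model

**Lemma 3.2.** *There is a projective birational morphism $f\colon Y\to X$ with $Y$ normal such that, writing $D_Y=f_*^{-1}D$:*

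1. *$K_Y+D_Y+\Delta_Y=f^*(K_X+D+\Delta)$ with $\Delta_Y\geq0$;*
2. *$D_Y$ is $\mathbb Q$-Cartier;*
3. *$\operatorname{Supp}D_Y=f^{-1}(D)$.*

*Proof.* We may assume that $X$ is irreducible. Let $W\to X$ be a log resolution of $(X,D+\Delta)$. Let $\Gamma$ be the strict transform of $\Delta$ plus the reduced exceptional divisor; the strict transform of $D$ is not included.

By Fact 2.4, a $(K_W+\Gamma)$-MMP over $X$ ends with a $\mathbb Q$-factorial model $f\colon Y\to X$ on which $K_Y+\Delta_Y$ is $f$-nef. Here $\Delta_Y$ is $f_*^{-1}\Delta$ plus the reduced exceptional divisor of $f$. In particular (2) holds.

Since $(X,D+\Delta)$ is lc,
$$K_Y+D_Y+\Delta_Y=f^*(K_X+D+\Delta)+E$$
with $E$ effective and exceptional. So $-(D_Y-E)$ is $f$-nef, and $f_*(D_Y-E)=D\geq0$. Fact 2.5 gives $D_Y-E\geq0$. As $D_Y$ has no exceptional component, $E=0$, which proves (1).

Thus $-D_Y$ is $f$-nef. Every fiber over $D$ meets $D_Y$, so (3) follows from Fact 2.5. ∎

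**Example 3.3.** The following local picture shows what the lemma achieves. Let $A$ be an ample line bundle on an elliptic curve $E$. Let $X$ be the cone over $(E\times\mathbb P^1,A\boxtimes\mathcal O(1))$, and let $D$ be the union of the cones over $E\times\{0\}$ and $E\times\{\infty\}$. These two surfaces meet only at the vertex. On the blow-up of the vertex they become disjoint, and are joined by a $\mathbb P^1$-link.

The model $Y$ is instead the total space of $A^{-1}\oplus A^{-1}$ over $E$. There the two surfaces are the two summands, and they cross along the zero section.

### 3.2. A second involution

Fix $Y$ as in Lemma 3.2, and put $T=D_Y^n$ and $\Theta_T=\operatorname{Diff}_T\Delta_Y$. Then $(T,\Theta_T)$ is lc, and $T\to S$ is a crepant birational morphism.

Apply Fact 2.3(1) to the local rings of $Y$ at the curves in $D_Y$. It shows that the surface $D_Y$ is regular or nodal in codimension one, so it is demi-normal outside a finite set. Let $C_T\subset T$ be the closure of the conductor of this demi-normal locus, and let $C$ be the normalization of $C_T$. Thus $C$ is a smooth projective curve, possibly disconnected or empty. By Fact 2.2(1) it has an involution $\sigma$ over $Y$, which exchanges the two branches of $D_Y$.

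Since $C\to X$ is $\sigma$-invariant, $\sigma$ acts on $L_C$. It also acts on rational pluricanonical forms on $C$ by pullback. The two actions agree:

**Lemma 3.4.** *The components of $C_T$ have coefficient $1$ in $\Theta_T$. With $\Theta_C=\operatorname{Diff}_C(\Theta_T-C_T)$, the residue isomorphism $L_C\cong\omega_C^m(m\Theta_C)$ is $\sigma$-equivariant. In particular $\sigma$ preserves $\Theta_C$.*

*Proof.* Let $\eta$ be a nodal codimension one point of $D_Y$. The ring $\mathcal O_{Y,\eta}$ is normal of dimension two, hence Cohen–Macaulay. Applying $\mathcal Hom(-,\omega_Y)$ to $0\to\mathcal O_Y(-D_Y)\to\mathcal O_Y\to\mathcal O_{D_Y}\to0$ shows that the residue map $\omega_Y(D_Y)\to\omega_{D_Y}$ is surjective at $\eta$.

Choose $\alpha\in\omega_Y(D_Y)_\eta$ whose residue $\beta$ generates $\omega_{D_Y,\eta}$. By Fact 2.2, the form $\beta$ has a simple pole along each curve of $T$ above $\eta$. Its residue $\gamma$ on the corresponding components of $C$ is non-zero and satisfies $\sigma^*\gamma=-\gamma$.

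Since $\Delta_Y\geq0$, the power $\alpha^m$ is a section of $L_Y$ at $\eta$. So $\beta^m$ is a section of $\omega_T^{[m]}(m\Theta_T)$ above $\eta$, with poles of order exactly $m$. The coefficients of $\Theta_T$ are at most $1$, so they equal $1$ there.

The restriction of $\alpha^m$ to $C$ is $\sigma$-invariant, because it comes from $Y$. The residue isomorphism sends it to $\gamma^m$, which is non-zero, and is $\sigma$-invariant because $m$ is even. So the isomorphism is equivariant at the generic points of $C$, and hence everywhere. ∎

For $c\in C$ we write $c_T$ and $c_S$ for its images in $T$ and $S$.

**Proposition 3.5.** *On closed points of $S$, the equivalence relation $n(s)=n(s')$ is generated by the pairs $(c_S,(\sigma c)_S)$ with $c\in C$.*

*Proof.* The two points of such a pair have the same image in $X$. We prove the converse, first over $Y$ and then over $X$.

**Step 1: the fibers of $T\to Y$.** Let $\Gamma\subset T\times_YT$ be the image of $c\mapsto(c_T,(\sigma c)_T)$. Over all but finitely many closed points of $D_Y$, the fiber of $T\to D_Y$ is either a single point or of the form $\{c_T,(\sigma c)_T\}$. So $T\times_YT$ is the union of the diagonal, the closed set $\Gamma$, and finitely many isolated points.

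Let $y\in D_Y$ be a closed point. The ring $A=\widehat{\mathcal O}_{Y,y}$ is a normal domain of dimension three; let $\mathfrak m$ be its maximal ideal. For $t\in T$ above $y$, let $Z_t$ be the image of the finite morphism $\operatorname{Spec}\widehat{\mathcal O}_{T,t}\to\operatorname{Spec}A$. These two-dimensional closed sets cover the preimage of $D_Y$. That preimage has the form $V(g)$, because $D_Y$ is $\mathbb Q$-Cartier.

By Fact 2.6, any two points of $T$ above $y$ are joined by a chain in which consecutive points $t\neq t'$ satisfy $Z_t\cap Z_{t'}\neq\{\mathfrak m\}$. For such $t,t'$, the ring $\widehat{\mathcal O}_{T,t}\otimes_A\widehat{\mathcal O}_{T,t'}$ has positive dimension. It is the completed local ring of $T\times_YT$ at $(t,t')$. So this point is not isolated, and therefore lies in $\Gamma$.

Hence any two closed points of $T$ with the same image in $Y$ are joined by a chain of pairs in $\Gamma$.

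**Step 2: the fibers of $S\to X$.** Let $x\in D$ be a closed point. For $s\in n^{-1}(x)$, let $P_s\subset Y$ be the image of the fiber of $T\to S$ over $s$. These are finitely many non-empty closed sets. By Lemma 3.2(3) their union is all of $f^{-1}(x)$, which is connected since $X$ is normal.

So any two points of $n^{-1}(x)$ are joined by a chain in which consecutive points $s,s'$ satisfy $P_s\cap P_{s'}\neq\emptyset$. Such $s,s'$ have closed preimages $t,t'\in T$ with the same image in $Y$. Join $t$ to $t'$ by Step 1, and project the chain to $S$. ∎

## 4. Gluing theory for threefolds

### 4.1. Pluricanonical forms on curves

Let $t$ be a local parameter at a point of a smooth curve. A form $(\lambda+O(t))(dt/t)^j$ is said to have *residue* $\lambda$ at that point. This does not depend on $t$, so residues are preserved by isomorphisms. They are also multiplicative.

**Lemma 4.1.** *Let $B$ be a smooth projective curve over an algebraically closed field, and $\Theta_B$ a boundary on it. Let $m>0$ be even with $m\Theta_B$ integral. Assume that on each component $M=\omega_B^m(m\Theta_B)$ is ample or trivial. Then for every closed point $z\in B$ there are $r>0$ and $u\in H^0(B,M^r)$ such that:*

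1. *$u$ is invariant under $G=\operatorname{Aut}(B,\Theta_B)$;*
2. *$u$ has residue $1$ at every point of $\Theta_B^{=1}$;*
3. *$u(z)\neq0$.*

*Proof.* A component of $(B,\Theta_B)$ of genus $g$ with $\ell$ boundary points has finite automorphism group if $2g-2+\ell>0$. Since $M$ has non-negative degree, the remaining components are genus one curves without boundary and copies of $(\mathbb P^1,0+\infty)$. On these $M$ is trivial.

Let $G_0\subset G$ be generated by the translations of the former and the scalings of the latter. It has finite index in $G$. It acts trivially on each $H^0(B,M^j)$, since translations fix regular $1$-forms and scalings fix $dt/t$. It also fixes pointwise the components where $M$ is ample, so the orbit $Gz$ meets those components in a finite set.

For $j\gg0$ there is $v\in H^0(B,M^j)$ that has residue $1$ along $\Theta_B^{=1}$ and has no zero on $Gz$. We construct it on each component.

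- If $M$ is ample, we are prescribing values at finitely many points.
- If $M$ is trivial and there is at most one point of $\Theta_B^{=1}$, we rescale a nowhere vanishing section.
- If $M$ is trivial and there are at least two such points, the component is $(\mathbb P^1,0+\infty)$ because $\Theta_B\geq0$. We take $(dt/t)^{mj}$, whose two residues are $1$ since $m$ is even.

Now let $u=\prod\gamma^*v$, the product being over the cosets $G_0\gamma$ in $G$. ∎

### 4.2. Invariant sections

Keep Notation 3.1. Assume from now on that $L$ is ample and that $\tau$ is an involution of $(S,\Theta)$. Then $\tau$ acts on $L_S=\omega_S^{[m]}(m\Theta)$. We call $a\in H^0(X,L^r)$ **invariant** if $\tau^*a_S=a_S$.

We first find a curve on which both $\sigma$ and $\tau$ act.

**Lemma 4.2.** *Let $k$ be algebraically closed. There is a log resolution $h\colon\tilde S\to S$ of $(S,\Theta)$ that factors through $T$ and to which $\tau$ lifts. Write*
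$$K_{\tilde S}+\tilde\Theta=h^*(K_S+\Theta),\qquad F=\tilde\Theta^{=1},\qquad B=F^n,\qquad\Theta_B=\operatorname{Diff}_B(\tilde\Theta-F).$$
*Then $\Theta_B$ is a boundary.*

*Proof.* View $\tau$ as a birational involution of $T$. It acts on the closure of its graph in $T\times T$ by exchanging the factors. Normalize this closure and take the minimal resolution. Then repeatedly blow up all the points where the union of the exceptional curves over $S$ and the strict transform of $\Theta$ is not snc. Each step is $\tau$-equivariant, and the process ends with the required $\tilde S$.

The coefficients of $\Theta_B$ are at most $1$, since $\tilde\Theta$ has snc support and coefficients at most $1$. Let $E$ be a component of $F$. By Fact 2.1, the different on $E$ can be computed on any crepant model containing $E$. To see that it is effective, it suffices to find one such model whose crepant boundary is effective.

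The minimal resolution of $S$ has effective crepant boundary. Suppose that on a smooth model with effective crepant boundary the center of $E$ is a point. The multiplicity $\mu$ of the boundary there is at least $1$, as otherwise the pair would be klt at that point. The blow-up of the point has exceptional coefficient $\mu-1\geq0$, so its crepant boundary is again effective. After finitely many such blow-ups, $E$ appears as a divisor [KM98, 2.45]. ∎

**Theorem 4.3.** *The invariant sections of the $L^r$, for $r>0$, have no common zero on $X$.*

*Proof.* Since $k$ is perfect, all our data and hypotheses are preserved by extension to $\bar k$. Invariance is a linear condition, so the spaces of invariant sections commute with this extension. We may thus assume that $k$ is algebraically closed.

Fix a closed point $x\in X$. Sections vanishing along $D$ are invariant, so the case $x\notin D$ follows from ampleness. Assume that $x=n(s_0)$ with $s_0\in S$.

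We use the notations of Lemma 4.2, and put $N=h(F)$. This is a closed $\tau$-stable subset of $S$, and $\tau$ acts on $(B,\Theta_B)$. By Lemma 3.4, $(C,\Theta_C)$ is a union of components of $(B,\Theta_B)$. Extending $\sigma$ by the identity, we regard it too as an automorphism of $(B,\Theta_B)$. The image of $C$ in $S$ lies in $N$, so Proposition 3.5 gives:
$$\text{every closed fiber of }n\text{ with more than one point is contained in }N. \tag{4.1}$$

**Step 1: from the curve to $X$.** The line bundle $L_B=\omega_B^m(m\Theta_B)$ is trivial on the components contracted in $X$, and ample on the others. Let $u\in H^0(B,L_B^r)$ satisfy (1) and (2) of Lemma 4.1. We claim that $u$ is constant on the fibers of $B\to X$. We check this along the factorization $B\to F\to N\to X$.

*The map $B\to F$.* Near a node of $F$ there are coordinates $t_1,t_2$ with $\tilde\Theta=F=(t_1t_2=0)$. The form $\varepsilon=(dt_1\wedge dt_2/t_1t_2)^{mr}$ generates $L^r_{\tilde S}$ there. As $m$ is even, it restricts to $(dt_2/t_2)^{mr}$ and $(dt_1/t_1)^{mr}$ on the two branches. The two points of $B$ above the node lie in $\Theta_B^{=1}$, so $u$ has residue $1$ at both. Its two values therefore equal the value of $\varepsilon$ at the node. So $u$ has a well-defined value at each closed point of $F$.

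*The map $F\to N$.* Along a fiber of this map, $u$ takes values in one fixed line. It is constant on each irreducible component of the fiber, since these are projective. The fiber is connected by Fact 2.3(2). So $u$ has a well-defined value $u(s)$ at each closed point $s\in N$.

*The map $N\to X$.* The form $u$ is $\sigma$-invariant. By Lemma 3.4, this means that $u(c_S)=u((\sigma c)_S)$ for all $c\in C$. By Proposition 3.5, $u(s)=u(s')$ whenever $s,s'\in N$ have the same image in $X$.

This proves the claim. By Lemma 2.7, a power of $u$ is the pullback of a section on $X$.

**Step 2: a section invariant along $N$.** We find a section $a$ of a positive power of $L$ such that
$$a_S\text{ and }\tau^*a_S\text{ agree at every point of }N,\text{ and neither vanishes at }s_0. \tag{4.2}$$

Suppose that $s_0\in N$. Choose $z\in B$ above $s_0$, and take $u$ from Lemma 4.1. By Step 1, $u^j=a_B$ for some $a$. Residues commute with $\tau$, so $a_S-\tau^*a_S$ pulls back on $B$ to $u^j-\tau^*u^j=0$. Since $u(z)\neq0$, condition (4.2) holds.

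Suppose that $s_0\notin N$. Then $\tau s_0\notin N$, and by (4.1) neither $n(s_0)$ nor $n(\tau s_0)$ lies in $n(N)$. By ampleness we can choose $a$ vanishing on $n(N)$ but not at these two points. Again (4.2) holds.

**Step 3: from the surface to $X$.** The section $w=a_S\cdot\tau^*a_S$ is $\tau$-invariant and does not vanish at $s_0$. For $s\in N$ we have $w(s)=a(n(s))^2$. By (4.1), $w$ is therefore constant on the fibers of $n$.

Lemma 2.7 gives a section $b$ on $X$ such that $b_S$ is a power of $w$. This section is invariant, and $b(x)\neq0$. ∎

### 4.3. The gluing theorem

**Proposition 4.4.** *Assume in addition that $\tau$ is generically fixed point free. Then $(X,D+\Delta,\tau)$ is the normalization of a projective slc pair $(Q,\Delta_Q)$ with $K_Q+\Delta_Q$ ample.*

*Proof.* **Step 1: construction.** By Theorem 4.3, after replacing $m$ by a multiple, $L$ is generated by invariant sections $a_0,\dots,a_d$. They define a morphism $\varphi\colon X\to\mathbb P^d$ with $\varphi n\tau=\varphi n$. It is finite because $L$ is ample. Consider the coherent $\mathcal O_{\mathbb P^d}$-algebra
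$$\mathcal A=\ker\big(n^*-\tau^*n^*\colon\varphi_*\mathcal O_X\longrightarrow(\varphi n)_*\mathcal O_S\big).$$

Let $Q=\operatorname{Spec}_{\mathbb P^d}\mathcal A$, and let $H$ be the pullback of $\mathcal O(1)$ to $Q$. Then $Q$ is reduced and projective, and $H$ is ample. The natural morphism $q\colon X\to Q$ is finite and surjective, it satisfies $qn\tau=qn$, and
$$\mathcal O_Q=\{g\in q_*\mathcal O_X\mid n^*g\text{ is }\tau\text{-invariant}\}. \tag{4.3}$$

The sheaf $q_*\mathcal O_X(-D)$ is an ideal of both $\mathcal O_Q$ and $q_*\mathcal O_X$. So $q^{-1}(q(D))=D$, and $q$ is an isomorphism over $Q\setminus q(D)$. Hence $Q$ is a threefold with normalization $X$. Put $\Delta_Q=q_*\Delta$; it has no component in $q(D)$.

**Step 2: demi-normality.** Take a local function on $Q$ defined outside a subset of codimension $\geq2$. It extends on $X$ by normality. The extension satisfies (4.3), since that condition can be tested at the generic points of $S$. So $Q$ is $S_2$.

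Let $\eta$ be a generic point of $q(D)$. Put $A=\mathcal O_{Q,\eta}$ and $\bar A=(q_*\mathcal O_X)_\eta$. The Jacobson radical $J$ of $\bar A$ is the ideal of $D$. The quotient $K=\bar A/J$ is the product of the function fields of the components of $S$ above $\eta$.

By (4.3), $A$ is the preimage of $K^\tau$ in $\bar A$. So $J\subset A$, and $K^\tau$ is the residue field of $A$. As $K^\tau$ is a field and $\tau$ acts non-trivially on $K$, either $K$ is a quadratic Galois extension of $K^\tau$, or $K=K^\tau\times K^\tau$ with $\tau$ exchanging the factors. In both cases $A$ is a node by (2.1), and the associated involution is $\tau$.

Thus $Q$ is demi-normal, with conductor $D$ and involution $\tau$.

**Step 3: the log canonical divisor.** By Fact 2.2(3), $\omega_Q^{[m]}(m\Delta_Q)$ is the subsheaf of $q_*L$ of sections with $\tau$-invariant residue. Over the open set $(a_i\neq0)$, a local section of $q_*L$ has the form $ga_i$ with $g\in q_*\mathcal O_X$. Since $a_i$ is invariant, (4.3) shows that $ga_i$ has invariant residue exactly when $g\in\mathcal O_Q$. Therefore
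$$\omega_Q^{[m]}(m\Delta_Q)\cong H.$$
So $K_Q+\Delta_Q$ is $\mathbb Q$-Cartier and ample. Since $(X,D+\Delta)$ is lc, the pair $(Q,\Delta_Q)$ is slc. ∎

**Theorem 4.5.** *The map of Theorem 1 is a bijection on isomorphism classes.*

*Proof.* Let $(Q,\Delta_Q)$ be a proper slc threefold pair with $K_Q+\Delta_Q$ ample, and let $(X,D+\Delta,\tau)$ be its normalization. Take $m$ even and sufficiently divisible. Then $L$ is the pullback of $\omega_Q^{[m]}(m\Delta_Q)$, so it is ample. The residues of local generators of $\omega_Q^{[m]}(m\Delta_Q)$ are $\tau$-invariant and generate $\omega_S^{[m]}(m\Theta)$. Hence $\tau$ preserves $\Theta$, and the map is well defined.

The map is surjective by Proposition 4.4.

For injectivity, Fact 2.2(3) identifies $\bigoplus_rH^0(Q,\omega_Q^{[rm]}(rm\Delta_Q))$ with the subring $R^{\mathrm{inv}}$ of invariant sections in $R=\bigoplus_rH^0(X,L^r)$. By ampleness, $X\to Q$ is the morphism $\operatorname{Proj}R\to\operatorname{Proj}R^{\mathrm{inv}}$, and $\Delta_Q$ is the pushforward of $\Delta$. So $(X,D+\Delta,\tau)$ determines $(Q,\Delta_Q)$. ∎

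**Remark 4.6.** The hypothesis $p\geq5$ is used only in Lemma 3.2; the rest of the proof needs only $p\neq2$. If $D$ is $\mathbb Q$-Cartier, for instance if $X$ is $\mathbb Q$-factorial, that lemma holds with $Y=X$. In this case Proposition 4.4 requires no MMP, and it also holds in characteristic $3$.
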